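# A connection-free proof that Chern–Ricci flat Gauduchon lcK metrics are Vaisman

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbaro and Otiman proved that a Gauduchon locally conformally Kähler metric on a compact manifold is Vaisman if its Chern–Ricci form equals $t\,dJ\theta$ with $t\le 0$. We give a short proof that uses only Cartan's formula, Stokes' theorem and linear algebra. It needs just one integral inequality in place of the curvature equation.

## 1. Introduction

Let $(M,J,g)$ be a compact Hermitian manifold of complex dimension $n\ge2$, with fundamental form $\omega=g(J\cdot,\cdot)$. The metric is *locally conformally Kähler* (lcK) if
$$d\omega=\theta\wedge\omega,\qquad d\theta=0 .$$
It is *Gauduchon* if $\partial\bar\partial\omega^{n-1}=0$. An lcK metric is *Vaisman* if its Lee form $\theta$ is parallel for the Levi-Civita connection $\nabla$. One often requires $\theta$ to be non-exact, but this plays no role below.

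Write $T=\theta^\sharp$ for the Lee field and $J\theta=-\theta\circ J$. In holomorphic coordinates $\omega=i g_{j\bar k}\,dz^j\wedge d\bar z^k$, and the Chern–Ricci form is
$$\rho=-i\partial\bar\partial\log G,\qquad G=\det(g_{j\bar k}).$$
Functions are integrated against $\mathrm{vol}=\omega^n/n!$.

**Theorem.** *Let $\omega$ be a Gauduchon lcK metric on a compact complex manifold, and let $t\le0$ be a constant. If $\rho=t\,dJ\theta$, or more generally if*
$$\int_M(\rho-t\,dJ\theta)(T,JT)\ \ge\ 0, \tag{$*$}$$
*then $\omega$ is Vaisman.*

### Previous work

The case $\rho=t\,dJ\theta$ is the main theorem (Theorem A) of Barbaro and Otiman [2]. Their proof passes from $\rho$ to the Ricci tensor of the Weyl connection. It then uses the conformal change formula for Ricci curvature, and a formula for $dJ\theta$ in terms of $\nabla\theta$, to obtain a five-term expression for the Riemannian Ricci tensor. This expression is inserted into both the contracted Bianchi identity and the Weitzenböck formula.

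Addison, Drăghici and Lejmi [1] extended the Chern–Ricci flat case to non-integrable $J$, under conditions on the Nijenhuis tensor. They work with Bochner formulas for the Levi-Civita connection and the $*$-Ricci form. They also found a curvature-free integral identity [1, Proposition 5], by expressing $dJ\theta$ and $d^*d\omega$ through $\nabla\theta$.

That identity is used in [3] for a related Einstein problem. It can replace either the Bianchi step or the Weitzenböck step of [2], but the remaining step still needs the Riemannian Ricci tensor.

### What is new

The contribution is the proof. It uses no Weyl connection, Riemannian curvature, conformal change formula, Bianchi identity or Weitzenböck formula, and it quotes no result of lcK geometry. The form $\rho$ enters directly from its definition, when the equation $\operatorname{div}T^{1,0}=0$ is differentiated once. The connection $\nabla$ appears only in the last line, to state the conclusion.

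The weaker hypothesis $(*)$ comes at no extra cost. It covers, for example, every Gauduchon lcK metric with $\rho\ge0$.

The three steps have antecedents.

- Step 1 is a divergence computation in the tradition of Bochner and Yano [7]. It exploits the fact that $\rho$ depends only on $J$ and the volume form. See [4] for this viewpoint and related integral formulas.
- The identity in Step 2 is equivalent to the integrable Gauduchon case of [1, Proposition 5]. Here it comes from factoring one exact form.
- Step 3 includes a short proof of the theorem of Moroianu, Moroianu and Ornea [5] that a compact Gauduchon lcK manifold with holomorphic Lee field is Vaisman.

## 2. The proof

Put
$$\alpha=dJ\theta,\qquad \sigma=\theta\wedge J\theta,\qquad q=|\theta|^2 .$$
Both $\alpha$ and $\sigma$ are real $(1,1)$-forms, since locally $\theta=df$ and $\alpha=2i\partial\bar\partial f$. As $\iota_T\omega=J\theta$ and $\iota_{JT}\omega=-\theta$, Cartan's formula gives
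$$\mathcal L_{JT}\,\omega=0,\qquad \beta:=\mathcal L_T\,\omega=\alpha-\sigma+q\,\omega. \tag{1}$$
In particular $\operatorname{div}JT=0$. Moreover,
$$i(\bar\partial-\partial)\,\omega^{n-1}=(n-1)\,J\theta\wedge\omega^{n-1}=\tfrac{n-1}{n}\,\iota_T\omega^n .$$
Applying $d$ shows that the Gauduchon condition means $\mathcal L_T\omega^n=0$. Equivalently,
$$\operatorname{div}T=0,\qquad\text{that is,}\qquad \beta\wedge\omega^{n-1}=0. \tag{2}$$

Let $Z=\frac12(T-iJT)=Z^j\partial_j$ be the $(1,0)$-part of $T$. Then $\operatorname{div}Z=0$.

### Step 1. The Chern–Ricci term

We show that
$$\int_M\rho(T,JT)=-2\int_M|\bar\partial Z|^2. \tag{3}$$
Here $|\bar\partial Z|^2=\sum_{j,k}|\partial_{\bar k}Z^j|^2$ at a point where $g_{j\bar k}=\delta_{jk}$.

The divergence of a $(1,0)$-field $X$ is $\partial_jX^j+X^j\partial_j\log G$. Apply this to the globally defined field
$$W=[\bar Z,Z]^{1,0}=\overline{Z^k}\,(\partial_{\bar k}Z^j)\,\partial_j .$$
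The product rule gives
$$\operatorname{div}W=\overline{\partial_{\bar j}Z^k}\;\partial_{\bar k}Z^j+\bar Z(\operatorname{div}Z)-Z^j\overline{Z^k}\,\partial_j\partial_{\bar k}\log G .$$
The middle term vanishes. The last term, with its sign, is $\frac12\rho(T,JT)$.

For the first term, use (1) and $[\partial_{\bar k},JT]^{1,0}=i(\partial_{\bar k}Z^j)\partial_j$ to get
$$0=(\mathcal L_{JT}\,\omega)(\partial_{\bar k},\partial_{\bar l})=g_{j\bar k}\,\partial_{\bar l}Z^j-g_{j\bar l}\,\partial_{\bar k}Z^j .$$
Choose coordinates with $g_{j\bar k}=\delta_{jk}$ at a given point. There the matrix $(\partial_{\bar k}Z^j)$ is symmetric, so the first term is $|\bar\partial Z|^2$. Thus
$$\operatorname{div}W=|\bar\partial Z|^2+\tfrac12\rho(T,JT),$$
and integration gives (3).

### Step 2. The term $dJ\theta$

We show that
$$\int_M\alpha(T,JT)=-\frac1n\int_M|\beta|^2. \tag{4}$$
We use the usual inner product on $2$-forms, for which $|\omega|^2=n$ and $\langle\sigma,\varphi\rangle=\varphi(T,JT)$.

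Recall that if $\eta,\varphi$ are real $(1,1)$-forms and $\eta\perp\omega$, then
$$\eta\wedge\varphi\wedge\omega^{n-2}=-(n-2)!\,\langle\eta,\varphi\rangle\,\mathrm{vol}. \tag{5}$$
Indeed, diagonalize $\eta$ in a unitary frame, with eigenvalues $a_j$, and let $b_j$ be the diagonal entries of $\varphi$. Then (5) reads $\sum_{j\ne k}a_jb_k=-\sum_j a_jb_j$, which holds because $\sum_j a_j=0$.

Take
$$\eta=\alpha+(n-1)\sigma=\beta+(n\sigma-q\omega),\qquad \varphi=\alpha-\sigma=\beta-q\omega .$$
We have $\beta\perp\omega$ by (2), and $n\sigma-q\omega\perp\omega$ because $\langle\sigma,\omega\rangle=q$. Hence $\eta\perp\omega$, and
$$\langle\eta,\varphi\rangle=\langle\eta,\beta\rangle=|\beta|^2+n\,\beta(T,JT)=|\beta|^2+n\,\alpha(T,JT).$$
The last equality holds because $\sigma(T,JT)=q^2=q\,\omega(T,JT)$.

On the other hand, $\sigma\wedge\sigma=0$, so
$$\eta\wedge\varphi\wedge\omega^{n-2}=\bigl(\alpha+(n-2)\sigma\bigr)\wedge\alpha\wedge\omega^{n-2}=d\bigl(J\theta\wedge\alpha\wedge\omega^{n-2}\bigr).$$
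Now (4) follows from (5) and Stokes' theorem.

### Step 3. Conclusion

By $(*)$, (3) and (4),
$$0\ \le\ \int_M(\rho-t\alpha)(T,JT)=-2\int_M|\bar\partial Z|^2+\frac tn\int_M|\beta|^2 .$$
Since $t\le0$, this forces $\bar\partial Z=0$, that is, $\mathcal L_TJ=0$.

In particular $[T,JT]=0$. As $J\theta(JT)=q$ and $J\theta(T)=0$, we obtain
$$\alpha(T,JT)=dJ\theta(T,JT)=T(q)=\operatorname{div}(qT).$$
This has integral zero, so (4) gives $\mathcal L_T\omega=\beta=0$.

Thus $T$ preserves $J$ and $\omega$, and therefore $g$. Hence $2\nabla\theta=\mathcal L_Tg+d\theta=0$. $\qquad\blacksquare$

## 3. Two remarks

**Condition $(*)$ characterizes Vaisman metrics.** Suppose $\nabla\theta=0$. Then $\mathcal L_Tg=0$, so $\beta=g((\mathcal L_TJ)\cdot,\cdot)$. The left side is $J$-invariant. The right side is $J$-anti-invariant, because $\mathcal L_TJ$ anticommutes with $J$. So both sides vanish, and by (3) and (4) equality holds in $(*)$ for every $t$.

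In particular, every compact Gauduchon lcK manifold satisfies
$$\int_M\rho(T,JT)\le0,$$
with equality if and only if the metric is Vaisman.

**The sign condition on $t$ cannot be dropped.** This is observed in [2], and the simplest example also checks our constants. On an Inoue surface $S_M$, covered by $\mathbb H\times\mathbb C$ with coordinates $w=x+iy$ and $z=u+iv$, take Tricerri's metric [6]
$$\omega=y^{-2}\,dx\wedge dy+y\,du\wedge dv .$$
Then
$$\theta=\frac{dy}{y},\qquad T=y\,\partial_y,\qquad \operatorname{div}T=0,\qquad q=1,\qquad \alpha=-\sigma,\qquad \rho=\tfrac12\,dJ\theta .$$
Also $Z=iy\,\partial_w$ and $\beta=\omega-2\sigma$, so $|\bar\partial Z|^2=\frac14$ and $|\beta|^2=2$. Both sides of (3) equal $-\frac12\operatorname{Vol}(M)$, and both sides of (4) equal $-\operatorname{Vol}(M)$. The metric is Gauduchon and satisfies the curvature equation with $t=\frac12$. It is not Vaisman, since $\beta\neq0$.

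## References

1. E. Addison, T. Drăghici, M. Lejmi, *On pluricanonical locally conformally almost Kähler metrics*, arXiv:2602.12352.
2. G. Barbaro, A. Otiman, *Calabi–Yau locally conformally Kähler manifolds*, arXiv:2509.18364.
3. G. Barbaro, A. Otiman, *On lcK geometry of Gauduchon connections*, arXiv:2608.27022.
4. O. García-Prada, D. Salamon, S. Trautwein, *Complex structures, moment maps, and the Ricci form (extended version)*, arXiv:1805.00536.
5. A. Moroianu, S. Moroianu, L. Ornea, *Locally conformally Kähler manifolds with holomorphic Lee field*, Differential Geom. Appl. 60 (2018), 33–38; arXiv:1712.05821.
6. F. Tricerri, *Some examples of locally conformal Kähler manifolds*, Rend. Sem. Mat. Univ. Politec. Torino 40 (1982), 81–92.
7. K. Yano, S. Bochner, *Curvature and Betti Numbers*, Annals of Mathematics Studies 32, Princeton University Press, 1953.
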